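\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{question}{Question}[section]
\newcommand{\is}{\mathscr{I}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Linked partition ideals and their product sides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every linked partition ideal satisfies an identity of
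Rogers--Ramanujan type up to a power-saving error. If $p(n)$ counts the
partitions of $n$ in the ideal, then for a suitable set $S$ the number of
partitions of $n$ into parts from $S$ is $p(n)+O(p(n)^{1-\delta})$, and the
sign of the error can be prescribed. We then show that every such set, in
particular the set of parts in every exact identity, is either eventually
periodic or has a Dirichlet series with poles at $\rho-1$ for infinitely many
nontrivial zeros $\rho$ of the Riemann zeta function. The second alternative
is excluded for automatic sets and for sets that are periodic apart from
sparse exceptions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

An identity of Rogers--Ramanujan type equates the number of partitions
obeying certain difference conditions with the number $p_S(n)$ of partitions
of $n$ into parts from a set $S$. Andrews \cite[Chapter 8]{And} formalized
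difference conditions as \emph{linked partition ideals}, and asked which
partition ideals are equinumerous with one that restricts each part size
separately. Three examples show the range of behavior.

\begin{enumerate}[label=\arabic*.,leftmargin=*]
\item For partitions whose parts differ by at least $2$, the first
Rogers--Ramanujan identity gives $S=\{n\equiv\pm1 \bmod 5\}$.
\item Kanade and Russell \cite{KR} found further examples by computer,
expanding generating functions as products and testing the exponents for
periodicity. Chern and Li \cite{CL} treated these partitions as linked
partition ideals and derived their $q$-difference equations. The identities
modulo $9$ were proved in 2026 by Mizuno \cite{Miz} and Xia \cite{Xia}.
\item For partitions whose parts differ by at least $d\ge3$, there is no set
$S$, by theorems of Lehmer \cite{Leh} and Alder \cite{Ald}. What remains is
Alder's inequality, whose proof was completed in \cite{AJL}: these partitions
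are at least as numerous as those with parts $\equiv\pm1 \bmod (d+3)$.
\end{enumerate}

\begin{question}\label{q:main}
Which linked partition ideals have a product side $S$? When there is one,
must it be given by congruence conditions?
\end{question}

\subsection{Product sides}

Throughout, $\is$ is a linked partition ideal containing a nonempty
partition, and $p_\is(n)$ counts its members of size $n$. After dividing all
parts by a common factor, we assume that the integers occurring as parts have
greatest common divisor $1$. We do not assume that $\is$ has a multi-sum
generating function of the kind conjectured by Andrews in \cite{CL}.

\begin{definition}
A set $S$ of positive integers is a \emph{product side} of $\is$ if
$p_S(n)=p_\is(n)$ for all $n$. It is an \emph{approximate product side} if,
for some $\delta>0$,
\[
p_S(n)=p_\is(n)+O\bigl(p_\is(n)^{1-\delta}\bigr)\qquad(n\to\infty).
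\]
\end{definition}

Although product sides are rare, approximate ones always exist.

\begin{theorem}\label{th:exist}
For every $\is$ there is a $\delta_0>0$ with the following property. For each
$0<\delta<\delta_0$ and each choice of sign, there is a set $S$ such that
\[
p_S(n)-p_\is(n)=\pm\,p_\is(n)^{1-\delta+o(1)}\qquad(n\to\infty).
\]
\end{theorem}

Thus every $\is$, including those of Lehmer and Alder, satisfies inequalities
of Alder type in both directions for large $n$, with two sides whose ratio is
$1+O(e^{-c\sqrt n})$.

The next two theorems concern the second half of Question \ref{q:main}. They
apply in particular to all exact product sides.

\begin{theorem}\label{th:zeta}
Let $S$ be an approximate product side of $\is$. Then $\sum_{n\in S}n^{-s}$
continues meromorphically to $\mathbb C$, and each of its non-real poles has
the form $\rho-1$ with $\zeta(\rho)=0$. Either $S$ is eventually periodic, or
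there are infinitely many such poles.
\end{theorem}

\begin{theorem}\label{th:rigid}
An approximate product side $S$ of $\is$ is eventually periodic in each of
the following cases.
\begin{enumerate}[label=\textup{(\roman*)}]
\item A finite automaton decides whether $n\in S$ from the digits of $n$ in
some base $k\ge2$.
\item For some $Q\ge1$, the sets $S$ and $S+Q$ differ in at most $N^{o(1)}$
elements up to $N$.
\end{enumerate}
\end{theorem}

We know of no earlier result on Question \ref{q:main} of this generality.
Product expansions of \emph{modular} series were studied by Eholzer and
Skoruppa \cite{ES} and Folsom \cite{Fol}. Meinardus \cite{Mei} deduced the
asymptotics of $p_S(n)$ from the Dirichlet series of $S$, and Theorem
\ref{th:zeta} runs his argument backwards. Slowly varying transfer matrices
were applied to partition asymptotics by Kane and Rhoades \cite{KaRh}. The
rounding method behind Theorem \ref{th:exist} is G\"unt\"urk's sigma-delta
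quantization \cite{Gun1,Gun2}, which controls the series
$\sum_{n\in S}q^n$ near $q=1$. The logarithm of a product involves this series
at all of $q,q^2,q^3,\ldots$, and Section \ref{sec:construct} is devoted to
this additional difficulty.

\subsection{Outline of the paper}

Section \ref{sec:lpi} encodes $\is$ by a graph. In Section \ref{sec:qdiff} we
estimate its generating function near the unit circle. Sections
\ref{sec:construct} and \ref{sec:approx} prove Theorem \ref{th:exist}, and
Section \ref{sec:period} proves Theorems \ref{th:zeta} and \ref{th:rigid}. We
close with an ideal all of whose approximate product sides detect zeros of
$\zeta$.

The letters $C$ and $c$ denote positive constants that may change from line
to line, and $d(l)$ is the number of divisors of $l$.

\begin{remark}
We do not prove that every \emph{exact} product side is eventually periodic.
Theorem \ref{th:exist} yields uncountably many approximate product sides, so
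that statement cannot follow from a power-saving asymptotic formula alone.
\end{remark}

\section{Linked partition ideals}\label{sec:lpi}

We recall the definition from \cite{And,CL}. The set $\is$ is closed under
deleting parts. It has a modulus $m$: adding $m$ to every part maps $\is$ onto
the set of its members with all parts greater than $m$. The \emph{tail} of a
partition consists of its parts not exceeding $m$, and the set $L$ of tails
of members of $\is$ is finite. Finally, each $\pi\in L$ has a span
$l(\pi)\ge1$ and a linking set $\mathcal L(\pi)\subseteq L$. The members of
$\is$ with tail $\pi$ are exactly those obtained by taking a member with tail
in $\mathcal L(\pi)$, adding $l(\pi)m$ to each part, and adjoining $\pi$.

We may take $l(\emptyset)=1$ and $\mathcal L(\emptyset)=L$, and we always have
$\emptyset\in\mathcal L(\pi)$. The set $S_0$ of integers occurring as parts is
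periodic modulo $m$.

As in \cite{Che}, we pass to a directed graph. Take one vertex for each
$\pi\in L$, labeled by $\pi$, and call the vertex of the empty partition $0$.
Attach to $\pi$ a directed path through $l(\pi)-1$ new vertices labeled
$\emptyset$, and join the end of this path to every vertex in
$\mathcal L(\pi)$. Write $\pi_i$ for the label of the vertex $i$. The members
of $\is$ correspond bijectively to the walks $0\to i_0\to i_1\to\cdots$ that
eventually stay at $0$. Here $i_n$ contributes the parts of $\pi_{i_n}$, each
increased by $mn$. The graph is strongly connected and has a loop at $0$.

Let $M(x,q)$ have $(i,j)$ entry $x^{\sharp(\pi_j)}q^{|\pi_j|}$ if $i\to j$ is
an edge, and $0$ otherwise, where $\sharp$ counts parts and $|\cdot|$ is the
size. Let $F_i(x)$ be the generating function, by number of parts and size,
of the walks $i\to i_0\to\cdots$ that eventually stay at $0$. The column
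$\mathbf F=(F_i)$ satisfies
\begin{equation}\label{eq:system}
\mathbf F(x)=M(x,q)\,\mathbf F(xq^m),\qquad
\mathbf F(0)=(1,\ldots,1)^{\mathrm T},
\end{equation}
and $G(q):=\sum_n p_\is(n)q^n$ equals $F_0(1)$. We also write
\[
P_S(q)=\prod_{n\in S}\frac1{1-q^n}.
\]

\section{Systems of $q$-difference equations}\label{sec:qdiff}

\subsection{Gevrey expansions}

\begin{definition}
A continuous function $\phi$ on $(0,1]$ is \emph{Gevrey} if there are numbers
$\phi_j$ and $C$ such that
\begin{equation}\label{eq:gevrey}
\Bigl|\phi(t)-\sum_{j<J}\phi_jt^j\Bigr|\le C^{J+1}J!\,t^J
\qquad(J\ge0,\ 0<t\le1).
\end{equation}
It is \emph{flat} if it is $O(e^{-c/t})$.
\end{definition}

It suffices to check \eqref{eq:gevrey} for small $t$. The flat functions are
the Gevrey functions with all $\phi_j=0$. The following criterion is
standard; see \cite{Bal} for background.

\begin{lemma}\label{le:crit}
The function $\phi$ is Gevrey if and only if there are $C,c$ and, for every
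small $T>0$, a holomorphic function $\Phi_T$ bounded by $C$ on $|t|\le2T$
such that $|\phi-\Phi_T|\le Ce^{-c/T}$ on $(0,T]$.
\end{lemma}

\begin{proof}
If $\phi$ is Gevrey, take $\Phi_T=\sum_{j<\eps/T}\phi_jt^j$ with $\eps$ small.

Conversely, put $T_i=2^{-i}T_0$. By the two-constants theorem,
$|\Phi_{T_{i+1}}-\Phi_{T_i}|\le Ce^{-c2^i}$ on $|t|\le T_i/2$. The $j$th Taylor
coefficients of these two functions therefore differ by at most
$Ce^{-c2^i}(2/T_i)^j$. They converge to limits with $|\phi_j|\le C^{j+1}j!$.
Using $\Phi_{T_i}$ on $(T_{i+1},T_i]$, we find for small fixed $\eps$ that
\[
\phi(t)=\sum_{j<\eps/t}\phi_jt^j+O(e^{-c/t}).
\]
For $J\le\eps/t$ this gives \eqref{eq:gevrey}, because the bounds
$C^{j+1}j!\,t^j$ decrease geometrically in this range. For $J>\eps/t$, each
term on the left of \eqref{eq:gevrey} is $O((C'Jt)^J)$, where
$C'=\max(C,1/\eps)$.
\end{proof}

The truncated sum above is bounded on any fixed multiple of the disc
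$|t|\le T$ if $\eps$ is small enough. So the lemma also shows that the Gevrey
property survives an analytic change of the variable $t$.

\begin{definition}
For a real sequence $a=(a_n)_{n\ge1}$ taking finitely many values, put
\[
u_a(t)=-\sum_{n\ge1}a_n\log(1-e^{-nt})\qquad(\Re t>0).
\]
We say that $a$ has \emph{Gevrey type} if $u_a(t)=A/t+\phi(t)$ on $(0,1]$,
with $A$ constant and $\phi$ Gevrey.
\end{definition}

\begin{lemma}\label{le:complex}
Let $a$ have Gevrey type. If $|t|\le1$ and $|\arg t|=\pi/2-\delta$ with
$\delta>0$, then
\[
u_a(t)=A/t+\phi_0+\phi_1t+O(\delta^{-4}|t|^2).
\]
\end{lemma}

\begin{proof}
We have $u_a(w)\ll1/(e^{\Re w}-1)$, so we may assume that $T=|t|$ is small.
The function $u_a(w)-A/w-\sum_{j<\eps/T}\phi_jw^j$ is $O(1/(\delta T))$ on the
region $|w|<2T$, $\Re w>\delta T/4$, and is $O(e^{-c/T})$ on $[T/2,T]$. The
harmonic measure of this segment at $t$ is $\gg\delta$. Hence the value at
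$t$ is $\ll(\delta T)^{-1}e^{-c\delta/T}\ll\delta^{-4}T^2$. The terms with
$j\ge2$ contribute $O(T^2)$.
\end{proof}

\subsection{Behavior at $q=1$}

\begin{proposition}\label{pr:gevrey}
There is a constant $0<A<\pi^2/6$ such that $\log G(e^{-t})-A/t$ is Gevrey.
\end{proposition}

\begin{proof}
\textbf{Step (1).} For $0<x\le1$ the matrix $M(x,1)$ is primitive. The only
cycle through vertices labeled $\emptyset$ is the loop at $0$, so $M(0,1)$ has
the simple eigenvalue $1$ and no other nonzero eigenvalue. Thus $M(x,1)$ has a
simple, strictly dominant eigenvalue $\lambda(x)$ on $[0,1]$, and hence on a
convex complex neighborhood $\Omega$ of $[0,1]$. We have $\lambda(0)=1$ and
$\lambda(x)>1$ for $0<x\le1$.

By \cite[Chapter II, \S4.2]{Kato}, there is an invertible holomorphic matrix
$U(x)$ on $\Omega$, real on $[0,1]$, with
\[
U(x)^{-1}M(x,1)U(x)=\operatorname{diag}(\lambda(x),B(x)).
\]
We normalize its first column to equal $\mathbf F(0)$ at $x=0$. This column is
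then positive on $[0,1]$. Iterating \eqref{eq:system} $k$ times replaces
$m,\lambda,B$ by $km,\lambda^k,B^k$. After doing so and shrinking $\Omega$, we
may assume that $\|B\|\le|\lambda|/8$.

\textbf{Step (2).} For small complex $t$, write
\[
U(x)^{-1}M(x,e^{-t})U(xe^{-mt})=
\begin{pmatrix}M_{00}&M_{01}\\ M_{10}&M_{11}\end{pmatrix}
=\begin{pmatrix}\lambda&0\\0&B\end{pmatrix}+O(|xt|).
\]
The error has this form because it vanishes at $t=0$ and at $x=0$. The map
\[
R_{x,t}(\bz)=\frac{M_{10}+M_{11}\bz}{M_{00}+M_{01}\bz}
\]
sends the unit ball into itself with Lipschitz constant at most $1/2$, and
$R_{x,t}(0)=O(|t|)$.

For small $t>0$ and $x\in[0,1]$, put
$U(x)^{-1}\mathbf F(x)=y(x)\binom{1}{\bz(x)}$. Then $y(0)=1$, $\bz(0)=0$, and
\[
\bz(x)=R_{x,t}\bigl(\bz(xe^{-mt})\bigr),\qquad
y(x)=\bigl(M_{00}+M_{01}\bz(xe^{-mt})\bigr)\,y(xe^{-mt}).
\]
Starting near $x=0$, these relations show that $y\ne0$ and $|\bz|\le1$ on
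$[0,1]$.

\textbf{Step (3).} Let $J=\lfloor\eps/T\rfloor$ with $\eps$ small, and put
\[
\bz_T(x,t)=R_{x,t}\circ R_{xe^{-mt},t}\circ\cdots\circ R_{xe^{-(J-1)mt},t}(0).
\]
This is holomorphic and $O(|t|)$ for $|t|\le2T$ and $x$ in a fixed
neighborhood of $[0,1]$. For $x\in[0,1]$ and $0<t\le T$ it differs from
$\bz(x)$ by at most $2^{-J}$. The function
\[
\varphi(x,t)=\log\bigl(M_{00}+M_{01}\bz_T(xe^{-mt},t)\bigr)
=\log\lambda(x)+O(|xt|)
\]
is holomorphic in a region of the same kind. Since $M_{01}=O(|xt|)$, we have
for $0<t\le T$
\[
\log G(e^{-t})=\log\Bigl[U(1)\binom1{\bz_T(1,t)}\Bigr]_0
+\sum_{n\ge0}\varphi(e^{-mnt},t)+O(2^{-J}).
\]
The first term is bounded and holomorphic on $|t|\le2T$.

Put $g(v)=\varphi(e^{-v},t)$. Cauchy's estimate gives
$|g^{(j)}(v)|\le C^{j+1}j!\,e^{-v}$ for $v\ge0$. By the Euler--Maclaurin
formula, with Bernoulli numbers $B_j$, the sum over $n$ equals
\[
\frac1{mt}\int_0^1\varphi(x,t)\frac{dx}x
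-\sum_{j=1}^J\frac{B_j}{j!}(mt)^{j-1}g^{(j-1)}(0)+O(C^JJ!\,t^{J-1}).
\]
For small $\eps$, the error is $O(e^{-c/T})$ and the finite sum is bounded and
holomorphic on $|t|\le2T$. The integral term is $A/t$ plus another such
function, where
\[
A=\frac1m\int_0^1\log\lambda(x)\,\frac{dx}x>0.
\]
Now Lemma \ref{le:crit} applies.

Finally, since $L$ is finite, there is a $b$ such that no part occurs $b$
times. So $G(q)\le\prod_n(1-q^{bn})/(1-q^n)$ for $0<q<1$, which gives
$A\le(1-1/b)\pi^2/6$.
\end{proof}

\subsection{Behavior away from $q=1$}

Call a set $S$ \emph{$\ell$-paired} if it is a union of pairs $\{2j-1,2j\}$
and meets every block of $\ell$ consecutive positive integers.

\begin{lemma}\label{le:minor}
Given $\eta>0$ and $\ell$, there is a $c>0$ with the following property. If
$q=e^{-T+i\theta}$ with $T$ small and $\eta T\le|\theta|\le\pi$, and if $S$ is
$\ell$-paired, then
\[
|G(q)|\le G(|q|)e^{-c/T},\qquad |P_S(q)|\le P_S(|q|)e^{-c/T}.
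\]
\end{lemma}

\begin{proof}
Put $X=1/T$. We first show that, uniformly for $S=S_0$ or $S$ $\ell$-paired,
\begin{equation}\label{eq:cos}
\sum_{n\in S,\ n\le X}(1-\cos n\theta)\gg X.
\end{equation}
Suppose that the sum is $o(X)$ along a sequence. Let $k=m$ if $S=S_0$, and
$k=1$ otherwise. Since $\gg X$ pairs $n,n+k$ lie in $S$, we may pass to a
subsequence on which $\theta=2\pi b/k+\theta'$, with $b$ fixed and
$\theta'\to0$. As $S$ has bounded gaps, the mean of $\cos(nk\theta')$ over all
$n\le X$ tends to $1$. This forces $X\theta'\to0$. It follows that $k\mid bn$
for all $n\in S$, so $k\mid b$ by our assumption on the greatest common
divisor. Hence $X\theta\to0$, a contradiction.

The bound for $P_S$ follows, because
\[
\log\frac{P_S(|q|)}{|P_S(q)|}\ge\sum_{n\in S}|q|^n(1-\cos n\theta).
\]

For $G$, choose $\nu$ at least as large as every span, and such that every
vertex is joined to $0$ and from $0$ by walks of length exactly $\nu$. Fix
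$r\in S_0\cap[1,m]$ and a residue class modulo $3\nu+1$. For each $j$ in this
class with $\nu<j\le X$, consider the times strictly between $j-\nu-1$ and
$j+2\nu$. Once a walk is fixed outside these windows, the sum over their
fillings factors.

Each window has boundedly many fillings, with weights of modulus between $c$
and $1$. Two of them are at $0$ at the times $j-1$ and $j+\nu$ and differ only
by the single part $mj+r$. The factor belonging to this window therefore has
modulus at most $1-c(1-\cos((mj+r)\theta))$ times its value at $|q|$. We
conclude by \eqref{eq:cos}, choosing $r$ and the class suitably.
\end{proof}

\section{Constructing the set of parts}\label{sec:construct}

We identify a real sequence $(x_n)_{n\ge1}$ with the series
$x(q)=\sum x_nq^n$. The norms $\|x\|_1$ and $\|x\|_\infty$ refer to its
coefficients, and $x$ is called flat if $x(e^{-t})$ is flat. Put
\[
V_kx(q)=x(q^k),\qquad \sL=\sum_{k\ge1}\frac{V_k}k,\qquad
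\sL^{-1}=\sum_{k\ge1}\frac{\mu(k)V_k}k,\qquad z=\frac{1-q}{1+q}.
\]
Thus $\log P_S=\sL a$ when $a$ is the indicator sequence of $S$. The aim of
this section is the following result.

\begin{proposition}\label{pr:quant}
For each $0<\gamma<1$ there are $\eps,c,\ell>0$ with the following property.
For every real sequence $\tau$ with $\|\tau\|_\infty\le\eps$, there is an
$\ell$-paired set $S$ such that
\[
\log P_S(q)=-\gamma\log(q;q)_\infty+\tau(q)+O(e^{-c/t})
\qquad(q=e^{-t},\ 0<t\le1).
\]
\end{proposition}

\subsection{Two lemmas}

The first is a variant of the filters in \cite{Gun1,Gun2}.

\begin{lemma}\label{le:filter}
There are real series $h(q)=\sum_{n\ge1}h_nq^n$, with $\|h-q\|_1$ arbitrarily
small, for which $1-h$ is flat.
\end{lemma}

\begin{proof}
For a large integer $k$, put
\[
H(q)=\sum_{j\in\mathbb Z}\frac{(-1)^jq^{1+kj^2}}{1+kj^2},\qquad h=\frac H{H(1)}.
\]
Then $\|h-q\|_1=O(1/k)$. Moreover
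\[
H(1)-H(e^{-t})=\int_0^te^{-v}\sum_{j\in\mathbb Z}(-1)^je^{-kj^2v}\,dv,
\]
and the integrand is flat by the theta transformation formula.
\end{proof}

The operator $\sL^{-1}$ is unbounded in the supremum norm, so we use the
weaker norm
\[
\|x\|_*=\sup N^{-1/4}\sum_{n\in I}|x_n|.
\]
The supremum is over real $N\ge1$ and real intervals $I\subseteq[0,N]$ of
length at most $N^{1/4}$. Replacing $(N,I)$ by $(N/l,I/l)$ gives the second of
the inequalities
\begin{equation}\label{eq:norm}
\|x\|_*\le2\|x\|_\infty,\qquad \|V_lx\|_*\le l^{-1/4}\|x\|_*.
\end{equation}
In particular $\sL^{-1}$ is bounded in this norm. The next lemma returns to
the supremum norm at the cost of a flat error.

\begin{lemma}\label{le:smooth}
There is a linear map $r\mapsto w$ on real sequences such that $w_n$ depends
only on $r_1,\ldots,r_{4n}$ and, with an absolute constant $C$,
\[
\|w\|_\infty\le C\|r\|_*,\qquad
|r(e^{-t})-w(e^{-t})|\le C\|r\|_*\,e^{-1/t}\quad(0<t\le1).
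\]
\end{lemma}

\begin{proof}
Suppose that $\|r\|_*=1$. For $N=2,4,8,\ldots$, let
$r^{(N)}=\sum_{N\le n<2N}r_nq^n$, so that $\|r^{(N)}\|_1\ll N$. The function
$\Theta(q)=e^{-1/z}$ is bounded by $1$ in the unit disc, and equals
$e^{-i\cot(\theta/2)}$ at $q=e^{i\theta}$.

Fix a smooth, real, even function $\chi$, supported in $[-1,1]$ and equal to
$1$ near $0$. On the unit circle put
\[
\chi_N=\chi(N^{1/4}\theta)\quad(|\theta|\le\pi),\qquad
\psi_N=(1-\chi_N)/\Theta.
\]
The sixth derivative of $\psi_N$ is $O(N^3)$. So the Fourier coefficients of
$\psi_N$ with index $|n|\ge N/2$ have absolute sum $O(N^{-2})$. The part of
$q^{-N/2}r^{(N)}\psi_N$ with negative frequencies is therefore $O(1/N)$. The
remaining part $g_N$ is holomorphic and $O(N)$ in the disc. Define
\[
w^{(N)}=r^{(N)}-q^{N/2}\Theta g_N.
\]
This function is bounded and holomorphic, has real coefficients, and is
divisible by $q^{N/2}$. On the circle it equals $r^{(N)}\chi_N+O(1/N)$. The
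$k$th Fourier coefficient of $\chi_N$ is
$O\bigl(N^{-1/4}(1+|k|N^{-1/4})^{-3}\bigr)$. Hence $w^{(N)}_n\ll1$ for all
$n$, and $w^{(N)}_n\ll1/N$ for $n\ge4N$.

Now $w=r_1q+\sum_Nw^{(N)}$ has bounded coefficients, and $w_n$ involves only
the blocks with $N\le2n$. Finally, at $q=e^{-t}$,
\[
r-w=\Theta\sum_Nq^{N/2}g_N\ll t^{-1}e^{-2/t}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{pr:quant}}

We seek $a_n\in\{0,1\}$ such that the sequence $b_n=a_n-\gamma$ makes
$\sL b-\tau$ flat. Put $\eps_0=\frac14\min(\gamma,1-\gamma)$.

\textbf{Step (1).} For an integer $K\ge4$, let $\sL_K=\sum_{k\le K}V_k/k$. By
M\"obius inversion,
\[
\sT:=\sL^{-1}\sL_K-1=\sum_{l>K}\frac{\nu_l}lV_l,\qquad|\nu_l|\le d(l).
\]
By \eqref{eq:norm}, the operator norm of $\sT$ for $\|\cdot\|_*$ tends to $0$
as $K\to\infty$. For \emph{any} sequence $b$ with $\|b\|_\infty\le1$, define
$r$ recursively by
\begin{equation}\label{eq:r}
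r=\sL^{-1}\tau+\sT(b-r),
\end{equation}
and let $w$ be its image under Lemma \ref{le:smooth}. The Neumann series shows
that $\|r\|_*$ is small when $K$ is large and $\eps$ is small. We fix $K$ and
$\eps$ so that $\|w\|_\infty\le\eps_0$ for every such $b$. Note that $w_n$
depends on $b$ only through the terms $b_j$ with $j\le4n/(K+1)<n$.

\textbf{Step (2).} Take $h$ from Lemma \ref{le:filter} with
$\|h-q\|_1\le\eps_0/2$. We define $a$ and an auxiliary sequence $v$ together.
Put $v_0=0$ and
\[
a_{2j-1}=a_{2j}=\begin{cases}1&\text{if }v_{2j-2}\le0,\\
0&\text{if }v_{2j-2}>0,\end{cases}
\qquad v_n=\sum_{k=1}^nh_kv_{n-k}+b_n-w_n.
\]
The last observation in Step (1) makes this a valid recursion.

If $|v_j|\le2$ for all $j<n$, then $|v_n-v_{n-1}-b_n|\le2\eps_0$. So
$v_n-v_{n-1}$ lies in $[(1-\gamma)/2,1]$ when $a_n=1$, and in
$[-1,-\gamma/2]$ when $a_n=0$. By induction, $|v_n|\le2$ for all $n$. It also
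follows that a run of zeros in $a$ has length at most $8/\gamma$. Thus
$S=\{n:a_n=1\}$ is $\ell$-paired for any $\ell>8/\gamma$.

\textbf{Step (3).} By construction $b-w=(1-h)v$. Hence
\[
\beta:=b-r=(1-h)v+(w-r)
\]
is flat, with constants depending only on $\gamma$. By \eqref{eq:r},
$b=\sL^{-1}\tau+(1+\sT)\beta$, that is,
\[
\sL b=\tau+\sum_{k\le K}\frac{\beta(q^k)}k.
\]
The last sum is finite, so it is flat. \qed

\section{Approximate identities}\label{sec:approx}

We now prove Theorem \ref{th:exist}. Take $A$ from Proposition
\ref{pr:gevrey}, put $\gamma=6A/\pi^2$, and take $\eps$ and $\ell$ from
Proposition \ref{pr:quant}. We write $q=e^{-t}$, so that $z=\tanh(t/2)$.

\subsection{Matching the generating functions}

By the transformation formula for $(q;q)_\infty$, the function
\[
\log G(q)+\gamma\log(q;q)_\infty+\tfrac\gamma2\log(1-q)
\]
is Gevrey in $t$, and hence in $z$. Let $\sum\psi_jz^j$ be its expansion. For
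small $c$, the truncated Laplace transform
\[
\Psi(q)=\psi_0+\int_0^ce^{-v/z}\sum_{j\ge1}\frac{\psi_jv^{j-1}}{(j-1)!}\,dv
\]
is Gevrey with the same expansion (see \cite{Bal}), so the two functions
differ by a flat one. Moreover $\Psi$ is bounded in $|q|<1$. Thus the Taylor
coefficients of $\tau^0=\Psi-\frac\gamma2\log(1-q)$ tend to $0$.

Choose $k$ so large that the coefficients of $\tau^0\cdot(q+\cdots+q^k)/k$ are
at most $\eps/4$ in modulus. Then choose $h$ in Lemma \ref{le:filter} so close
to $q$ that
\[
\tau=\tau^0\cdot\frac{h+h^2+\cdots+h^k}k
\]
satisfies $\|\tau\|_\infty\le\eps/2$. The series $\tau$ has no constant term,
and $\tau-\tau^0$ is flat.

For $\xi>0$, the function $\kappa(q)=\pm\frac\eps2\,qe^{-\xi/z}$ is bounded by
$\eps/2$ in the disc, and so are its coefficients. Apply Proposition
\ref{pr:quant} to $\tau+\kappa$. We obtain an $\ell$-paired set $S$ with
\begin{equation}\label{eq:match}
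\log P_S(q)=\log G(q)+\kappa(q)+O(e^{-c/t})\qquad(0<t\le1),
\end{equation}
where $c$ does not depend on $\xi$.

\subsection{Comparing the coefficients}

Let $E=G-P_Se^{-\kappa}$ and $T=\Re t$. On the disc $|t-T|\le T/2$ we have
$Ee^{-A/t}\ll e^{2A/T}$. On its real diameter, $Ee^{-A/t}\ll e^{-c/T}$ by
\eqref{eq:match}. The two-constants theorem gives an $\eta>0$ such that
$E\ll e^{(A-c)/T}$ for $|\Im t|\le\eta T$. Together with Lemma \ref{le:minor},
this gives a constant $0<c_1<A$, independent of $\xi$, such that
\begin{align}
E&\ll e^{(A-c_1)/T}&&(|\Im t|\le\pi),\label{eq:E}\\
P_S&\ll e^{(A-c_1)/T}&&(\eta T\le|\Im t|\le\pi).\label{eq:P}
\end{align}

Suppose that $2\xi<c_1$. Since $\kappa$ is flat, \eqref{eq:match} shows that
the indicator of $S$ has Gevrey type. By Lemma \ref{le:complex}, as $t\to0$
with $|\Im t|\le\eta T$,
\[
P_S\sim e^{\phi_0}e^{A/t},\qquad
P_S(1-e^{-\kappa})\sim\pm\tfrac\eps2e^{\phi_0}e^{(A-2\xi)/t}.
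\]
We apply the usual saddle point method to these two functions, on the circles
$T=\sqrt{A/n}$ and $T=\sqrt{(A-2\xi)/n}$. The remaining arcs are negligible by
\eqref{eq:P}. By \eqref{eq:E}, the $n$th coefficient of $E$ is
$O(e^{2\sqrt{(A-c_1)n}})$. Since $P_S-G=P_S(1-e^{-\kappa})-E$, we obtain
\[
p_S(n)\sim C_1n^{-3/4}e^{2\sqrt{An}},\qquad
p_S(n)-p_\is(n)\sim\pm C_2n^{-3/4}e^{2\sqrt{(A-2\xi)n}}
\]
with $C_1,C_2>0$. This proves Theorem \ref{th:exist}, with
$1-\delta=\sqrt{1-2\xi/A}$. \qed

\section{Periodicity}\label{sec:period}

We have just seen that $\log p_\is(n)\sim2\sqrt{An}$. Hence every approximate
product side satisfies $P_S(e^{-t})-G(e^{-t})\ll e^{(A-c)/t}$ as $t\to0^+$. By
Proposition \ref{pr:gevrey}, its indicator has Gevrey type. In this section
$a$ is any sequence of Gevrey type, and $D(s)=\sum a_nn^{-s}$.

\subsection{Zeros of the zeta function}

Theorem \ref{th:zeta} is a special case of the following.

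\begin{proposition}\label{pr:zeta}
The series $D(s)$ continues meromorphically to $\mathbb C$, and its non-real
poles are zeros of $\zeta(s+1)$. The sequence $a$ is eventually periodic if
and only if there are only finitely many such poles.
\end{proposition}

\begin{proof}
Write $s=\sigma+iy$. For $\sigma>1$,
\begin{equation}\label{eq:mellin}
\cM(s):=\int_0^\infty u_a(t)t^{s-1}\,dt=\Gamma(s)\zeta(s+1)D(s).
\end{equation}
Let $R_J(t)$ be the remainder estimated in \eqref{eq:gevrey}. The formula
\begin{equation}\label{eq:cont}
\cM(s)=\frac A{s-1}+\sum_{j<J}\frac{\phi_j}{s+j}
+\int_0^1R_J(t)t^{s-1}\,dt+\int_1^\infty u_a(t)t^{s-1}\,dt
\end{equation}
continues $\cM$ to $\sigma>-J$, with at most simple poles at
$1,0,-1,\ldots$. This proves the first assertion. If $a$ is eventually
periodic, then $D$ is a combination of Hurwitz zeta functions and a Dirichlet
polynomial, so its only possible pole is $s=1$.

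Suppose now that there are finitely many non-real poles, and put
$F(s)=\Gamma(s)D(s)$. On the line $\sigma=\frac12-J$, with $J\ge3$, formula
\eqref{eq:cont} gives $|\cM(s)|\le C^JJ!$. On the same line we use
\[
\zeta(s+1)=2(2\pi)^s\cos(\pi s/2)\,\Gamma(-s)\,\zeta(-s).
\]
Since $|\cos(\pi s/2)|^2=\frac12\cosh\pi y$ and
$|\Gamma(\frac12+iy)|^2=\pi/\cosh\pi y$, we find
\[
|\zeta(s+1)|\gg(2\pi)^{-J}\prod_{j=1}^{J-1}\bigl|j-\tfrac12+iy\bigr|
\ge C^{-J}J!\,(1+y^2).
\]
The factorials cancel in $F=\cM/\zeta(s+1)$, so
\begin{equation}\label{eq:F}
|F(s)|\le\frac{C^J}{1+y^2}\qquad(\sigma=\tfrac12-J).
\end{equation}

We move the contour in
\[
f(t):=\sum_{n\ge1}a_ne^{-nt}=\frac1{2\pi i}\int_{(2)}F(s)t^{-s}\,ds\qquad(t>0)
\]
to this line. To justify this, recall that every interval $(Y,Y+1)$ with $Y$
large contains a height at which $1/\zeta$ is bounded by a fixed power of $Y$
across the strip; see \cite[Theorem 9.7]{Tit} and the functional equation. By
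\eqref{eq:cont}, $\cM$ is bounded at these heights. We may therefore insert a
factor $e^{\eps s^2}$, move the contour, and let $\eps\to0$.

By \eqref{eq:F}, the new integral $I_J(t)$ is $O(C^Jt^{J-1/2})$. For $j\ge3$
the pole of $F$ at $-j$ has order at most $2$, and contributes
\[
t^j(\alpha_j+\beta_j\log t)=I_j(t)-I_{j+1}(t).
\]
Taking $t=1$ and $t=e$ shows that $|\alpha_j|,|\beta_j|\le C^j$. Letting
$J\to\infty$, we see that for small $t>0$ the function $f(t)$ equals
\[
\sum_{j\ge3}t^j(\alpha_j+\beta_j\log t)
\]
plus a finite linear combination of terms $t^{-s_0}(\log t)^k$. This
expression is holomorphic for $0<|t|<c$, $|\arg t|<\pi$. Hence $\sum a_nq^n$
continues analytically across an arc of the unit circle. By Szeg\H{o}'s
theorem \cite{Sze}, a power series with this property whose coefficients take
finitely many values has eventually periodic coefficients.
\end{proof}

The non-real zeros of $\zeta(s+1)$ lie in $-1<\sigma<0$. To prove Theorem
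\ref{th:rigid}, it therefore suffices to exclude poles of $D$ in that strip.

\subsection{Automatic sets}

We prove Theorem \ref{th:rigid}(i), starting from the method of \cite{AMP}.
Put $a_0=0$. By assumption there are only finitely many distinct subsequences
$(a_{k^jn+r})_{n\ge0}$ with $0\le r<k^j$. Collect them in a vector
$\mathbf a_n$. Then $\mathbf a_{kn+r}=M_r\mathbf a_n$ for $0\le r<k$, with
constant matrices $M_r$. Let $M=\sum M_r$ and
$\mathbf D(s)=\sum_{n\ge1}\mathbf a_nn^{-s}$. Expanding $(kn+r)^{-s}$ to first
order shows that
\[
(I-k^{-s}M)\,\mathbf D(s)+sk^{-s-1}\sum_r rM_r\,\mathbf D(s+1)
\]
is holomorphic for $\sigma>-1$. So $W(k^{-s})D(s)$ is holomorphic there, where
\[
W(X)=\det(I-XM)\det(I-XM/k)=\sum_jW_jX^j,\qquad W_0=1.
\]

The sequence $b=\sum_jW_jV_{k^j}a$ has Dirichlet series $W(k^{-s})D(s)$. It
has Gevrey type, since $u_b(t)=\sum_jW_ju_a(k^jt)$. By Proposition
\ref{pr:zeta} it is eventually periodic. Inverting $W$ as a power series, we
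see that for each $j$ the sequence $a_n\mathbf 1_{k^j\nmid n}$ is eventually
periodic.

Choose $i<j$ with $a_{k^in}=a_{k^jn}$ for all $n$. Then $a-V_{k^{j-i}}a$
vanishes on the multiples of $k^j$, and so is eventually periodic. Thus
$(1-k^{-(j-i)s})D(s)$ has no pole other than $s=1$. In particular $D$ has no
pole with $\sigma<0$. \qed

\subsection{Sparse exceptions}

We prove Theorem \ref{th:rigid}(ii). Call $n$ \emph{exceptional} if
$a_{n+Q}\ne a_n$.

\textbf{Step (1).} The function $Z(s)=\zeta(s+1)D(s)=\cM(s)/\Gamma(s)$ has no
pole other than $s=1$. We claim that
\begin{equation}\label{eq:Z}
Z(\sigma+iy)\ll|y|^6\qquad(-\tfrac32\le\sigma\le2,\ |y|\ge2).
\end{equation}
Rotate the integral \eqref{eq:mellin} to the ray
$\arg t=\pm(\pi/2-1/|y|)$, with the sign of $y$, and split it at $|t|=1$ as in
\eqref{eq:cont} with $J=2$. Lemma \ref{le:complex} and the bound
$u_a(t)\ll1/(e^{\Re t}-1)$ give $\cM(s)\ll|y|^4e^{-\pi|y|/2}$. Stirling's
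formula now gives \eqref{eq:Z}.

\textbf{Step (2).} Fix $0<\alpha<1$ and a small $\eta>0$. For large $N$, put
\[
R=N^\eta,\qquad X=\lceil R^{(1-\alpha)/4}\rceil,\qquad Y=X^2R.
\]
Let $\psi$ be smooth and supported in an interval $I\subseteq[1,2]$ of length
at most $2/R$, with $\int\psi=0$ and $\psi^{(j)}\ll_jR^j$. Put
\[
\Delta(x)=\sum_na_n\psi(n/x),\qquad B=\sup_{0<x\le N}x^\alpha|\Delta(x)|.
\]
We shall show that $B\ll R^9$. Since $\Delta(x)\ll x$, we need only consider
$R^4\le x\le N$.

The Mellin transform of $\psi$ vanishes at $s=1$ and is
$O(R^8(1+|y|)^{-8})$. Mellin inversion and \eqref{eq:Z} therefore give
\begin{equation}\label{eq:lambert}
\sum_{j\ge1}\frac1j\Delta(x'/j)\ll R^8(x')^{-3/2}\qquad(x'>0).
\end{equation}
Next, if $R^2\le x'\le N$ and $x'I$ contains no exceptional integer, then $a$
is $Q$-periodic on $x'I$. Poisson summation in each residue class gives
\begin{equation}\label{eq:quiet}
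\Delta(x')\ll N^{-3}.
\end{equation}

\textbf{Step (3).} Put $\mu_k=\mu(k)$ for $k\le X$,
\[
\mu_k=-\frac kX\sum_{j\le X}\frac{\mu(j)}j\qquad(X<k\le2X),
\]
and $\mu_k=0$ for $k>2X$. Then $|\mu_k|\le2$ and $\sum\mu_k/k=0$. The numbers
$e_l=\sum_{k\mid l}\mu_k$ satisfy $e_1=1$, $e_l=0$ for $1<l\le X$, and
$|e_l|\le2d(l)$. Summing \eqref{eq:lambert} at $x'=x/k$ with weights
$\mu_k/k$, we get
\begin{equation}\label{eq:moll}
\Delta(x)+\sum_{l>X}\frac{e_l}l\Delta(x/l)\ll R^9x^{-3/2}.
\end{equation}

Let $0\le\chi\le1$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on
$[2,\infty)$. Inserting $\chi(l/Y)$ into the sum changes it by
\[
\sum_{n\le2x}a_n\sum_k\mu_k\sum_{j\ge1}\omega_n(kj),\qquad
\omega_n(l)=\frac{1-\chi(l/Y)}l\,\psi(nl/x).
\]
The function $\omega_n$ is supported in a dyadic interval, and its $i$th
derivative is $O_i(l^{-1}X^{-2i})$. Since $k\le2X$, Poisson summation gives
$\sum_j\omega_n(kj)=k^{-1}\int\omega_n+O(N^{-5})$. The main terms cancel,
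because $\sum\mu_k/k=0$. So \eqref{eq:moll} yields
\[
|\Delta(x)|\le\sum_{X<l\le2Y}\frac{2d(l)}l|\Delta(x/l)|+O(R^9x^{-3/2}).
\]

Here $x/l\ge R^2$. By \eqref{eq:quiet}, we may discard all $l$ except those in
$(x/n)I$ for some exceptional $n\le2N$. For a single $n$, these $l$ satisfy
\[
\sum l^{\alpha-1}\ll X^{\alpha-1}+Y^\alpha/R\ll X^{\alpha-1}.
\]
There are $N^{o(1)}$ exceptional $n$, and $d(l)\le N^{o(1)}$. Therefore
\[
B\le N^{o(1)}X^{\alpha-1}B+O(R^9),
\]
and $B\ll R^9$ follows.

\textbf{Step (4).} Fix a smooth function $\Psi$ with compact support in
$(1,2)$. Applying a smooth partition of unity to $\Psi$, we write $\Psi'/R$ as
a sum of $O(R)$ functions $\psi$ as in Step (2). Hence
$\sum a_n\Psi'(n/N)\ll R^{11}N^{-\alpha}$. As $\alpha$ and $\eta$ are
arbitrary, this sum is $O(N^{-1+\eps})$ for every $\eps>0$. Consequently
\[
D(s)\int_1^2\Psi'(v)v^{s-1}\,dv
=\int_0^\infty\sum_na_n\Psi'(n/x)\,x^{-s-1}\,dx
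\]
is holomorphic for $\sigma>-1$. For any $s\ne1$ we can choose $\Psi$ so that
the integral on the left is nonzero. So $D$ has no pole in $-1<\sigma<0$. \qed

\section{Closing remarks}

Every $\is$ has approximate product sides of the second kind in Theorem
\ref{th:zeta}, since it has uncountably many in all. Some ideals have no
others.

\begin{example}
Let $\is$ consist of the partitions with at most one part from each pair
$\{2n-1,2n\}$. Put $g(v)=\log(1+e^{-v})$. Then
\[
\log G(e^{-t})=\sum_{n\ge0}g\bigl(v_0+(2n+1)t\bigr),\qquad
v_0=-g(t)=-\log2+\frac t2-\frac{t^2}8+\frac{t^4}{192}+\cdots.
\]
By the Euler--Maclaurin formula, this is asymptotic to
$\frac1{2t}\int_{v_0}^\infty g$ plus rational multiples of
$t^{2j-1}g^{(2j-1)}(v_0)$, $j\ge1$. At $-\log2$ the function $g$ has the value
$\log3$, and all its derivatives are rational. So the coefficient of $t^3$
lies in $-\frac1{384}\log3+\mathbb Q$ and is nonzero.

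For an eventually periodic set this coefficient vanishes, because
$\zeta(-2)=0$ and so \eqref{eq:mellin} has no pole at $s=-3$. Hence the
Dirichlet series of \emph{every} approximate product side of $\is$ has poles
at $\rho-1$ for infinitely many nontrivial zeros $\rho$ of $\zeta$.
\end{example}

Section \ref{sec:period} uses only that the exponents $a_n$ take finitely many
values. Its conclusions therefore hold for every identity
$G(q)=\prod(1-q^n)^{-a_n}$ with bounded integer exponents, including those
whose product side has colored or distinct parts. The following question
remains open.

\begin{question}
Can the second alternative of Theorem \ref{th:zeta} occur for an exact product
side of a linked partition ideal?
\end{question}

\end{document}
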